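\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\uz}{u^{(0)}}
\newcommand{\dd}{\mathrm d_\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Higher-dimensional fluctuations and logarithmic corrections\\
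for a homogenised semilinear random PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a semilinear heat equation on $[0,1]^d$ with a large, rapidly
oscillating, non-Gaussian random potential. Hairer and Pardoux proved a
central limit theorem for its solution when $d\le3$. They predicted that in
any dimension such a theorem holds after subtracting either the mean or a
polynomial in the small parameter $\eps$. For smooth data and every $d\ge2$,
we prove the central limit theorem around the mean (taken outside a
negligible event), and we expand the mean in powers of $\eps$ and $\log\eps$
with an error of order almost $\eps^d$. We then find the exact range of
validity of the polynomial centring: it is $d\le7$ for Neumann boundary
conditions and $d\le11$ for Dirichlet boundary conditions. In all higher
dimensions it fails in general, because the edges of the cube produce terms
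of order $\eps^4\log\eps$ and $\eps^6\log\eps$ respectively.

\medskip\noindent\textbf{Keywords:} Homogenisation, central limit theorem,
boundary layers, asymptotic expansions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge2$, $D=[0,1]^d$ and $Q=[0,T]\times D$, and let $u_\eps$ be the
continuous mild solution of
\begin{equation}\label{e:main}
\partial_tu_\eps=\Delta u_\eps+H(u_\eps)+G(u_\eps)\eta_\eps,\qquad
u_\eps(0,\cdot)=u_0,\qquad
\eta_\eps(t,x)=\eps^{-1}\eta(\eps^{-2}t,\eps^{-1}x),
\end{equation}
with homogeneous Dirichlet or Neumann boundary conditions. The random field
$\eta$ is stationary and centred, its cumulants $\kappa_p$ satisfy
Assumption~\ref{ass} below, and its covariance has integral one. We assume
throughout that $G,H\in C^\infty(\R)$ and that $u_0\in C^\infty(D)$ satisfies
the boundary condition. No growth condition and no further compatibility
condition is imposed.

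Write $P$ for the heat kernel of the whole space and set
\[
c_\eta=\int P(z)\kappa_2(0,z)\,dz,\qquad H_\eta=H+c_\eta GG'.
\]
The homogenised solution $\uz$ solves $\partial_t\uz=\Delta\uz+H_\eta(\uz)$
with the same initial and boundary conditions, and we take $T$ smaller than
its explosion time. Put $V=H_\eta'(\uz)$ and $\CL=\partial_t-\Delta-V$. With
$\xi$ a space-time white noise, define $v$ and $w_1$ by
\[
\CL v=G(\uz)\xi,\qquad \CL w_1=G(\uz)\eta_\eps,
\]
with zero initial condition and homogeneous boundary conditions.

For $d\le3$, Hairer and Pardoux \cite[Thm~1.2]{HP} showed that
$\eps^{-d/2}(u_\eps-\uz-\eps u^{(1)})$ converges in law to $v$ in
$\CC^\alpha$, $\alpha<1-\frac d2$, for an explicit deterministic $u^{(1)}$.
In the remarks following that theorem they make two predictions for general
$d$, namely
\begin{equation}\label{e:conj}
\eps^{-d/2}\Big(u_\eps-\sum_{k=0}^{\lfloor d/2\rfloor}\eps^ku^{(k)}\Big)\to v
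\end{equation}
and $\eps^{-d/2}(u_\eps-\E u_\eps)\to v$. The correctors are expected to solve
$\CL u^{(k)}=\Psi_k$, with $\Psi_k$ a function of the previous correctors and
their derivatives. The second prediction is left open in \cite{HP} also for
$d\le3$, for lack of moment bounds.

Related results in high dimension concern other equations. For linear
equations on the whole space with a time-independent potential, see Bal
\cite{Bal} and Gu and Bal \cite{GuBal}. Bal and Jing \cite{BalJing} treat
semilinear elliptic equations with a potential of order one. Gaussian limits
at small fixed coupling on $\R^d$ were obtained in \cite{GRZ} for the linear
equation, and in \cite{GuLi,GHL} for nonlinear equations with Gaussian noise
that is white in time. Boundary corrections for singular SPDEs are studied in
\cite{GH1,GH2}. We know of no earlier result on the fluctuations of
\eqref{e:main} for $d\ge4$.

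Under our assumptions $u_\eps$ may explode with positive probability, so
$\E u_\eps$ need not exist. We therefore let $\Omega_\eps$ be the event that
$u_\eps$ exists on $[0,T]$ and $\|u_\eps-\uz\|_\infty\le1$, and we set
\[
m_\eps=\E(u_\eps\,|\,\Omega_\eps).
\]
We write $\CC^\alpha(Q)$ for the space of restrictions to the interior
$\mathring Q$ of elements of the parabolic H\"older space
$\CC^\alpha(\R^{1+d})$. A bound by $\eps^{a-}$ means a bound by
$C_\theta\eps^{a-\theta}$ for every $\theta>0$.

\begin{theorem}\label{th:clt}
One has $\mathbf P(\Omega_\eps^c)\lesssim\eps^M$ for every $M$. For
$p<\infty$, $\alpha<1-\frac d2$ and small $\eps$,
\[
\E\big(\|u_\eps-\uz\|_\infty^p\,\big|\,\Omega_\eps\big)^{1/p}\lesssim\eps^{1-},
\qquad
\E\big(\|u_\eps-m_\eps-w_1\|_{\CC^\alpha(Q)}^p\,\big|\,\Omega_\eps\big)^{1/p}
\lesssim\eps^{(\frac d2+1)-}.
\]
Moreover, $\eps^{-d/2}(u_\eps-m_\eps)\to v$ in law in $\CC^\alpha(Q)$.
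\end{theorem}

Our second result describes the mean, to almost twice the order of the
fluctuations. Set
\[
k_*=4\quad\text{(Neumann)},\qquad k_*=6\quad\text{(Dirichlet)}.
\]

\begin{theorem}\label{th:mean}
There are an integer $J$ and functions $u^{(k,j)}\in C^\infty(\mathring Q)$,
$1\le k<d$, $0\le j\le J$, with the following properties.
\begin{enumerate}
\item[(a)] For every $\beta\in(0,d)\setminus\Z$ and $\alpha<0\wedge(2-\beta)$,
\[
\Big\|m_\eps-\uz-\sum_{1\le k<\beta}\sum_{j\le J}\eps^k(\log\eps)^ju^{(k,j)}
\Big\|_{\CC^\alpha(Q)}\lesssim\eps^\beta .
\]
\item[(b)] One has $\CL u^{(k,j)}=\Psi_{k,j}$ in $\mathring Q$, where
$\Psi_{k,j}$ is a polynomial in the functions $G^{(i)}(\uz)$, $H^{(i)}(\uz)$,
$\uz$ and $u^{(k',j')}$ with $k'<k$, and in their derivatives.
\item[(c)] If $k<k_*$ and $j\ge1$, then $u^{(k,j)}=0$.
\item[(d)] If $d>k_*$, then $u^{(k_*,1)}\ne0$ for $u_0=0$, some polynomials
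$G$ and $H$, and the Gaussian field with covariance $e^{-\pi(t^2+|x|^2)}$.
\end{enumerate}
\end{theorem}

Together they give our main result.

\begin{theorem}\label{th:main}
For every $d\ge2$ and $\alpha<1-\frac d2$, one has, in law in $\CC^\alpha(Q)$,
\begin{equation}\label{e:full}
\lim_{\eps\to0}\eps^{-d/2}\Big(u_\eps-\uz-\sum_{k=1}^{\lfloor d/2\rfloor}
\sum_{j=0}^J\eps^k(\log\eps)^ju^{(k,j)}\Big)=v .
\end{equation}
The prediction \eqref{e:conj} holds, with $u^{(k)}=u^{(k,0)}$ for $k\ge1$, if
$d\le7$ in the Neumann case and if $d\le11$ in the Dirichlet case. In every
higher dimension there are data for which it fails for all choices of
deterministic distributions $u^{(k)}$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:clt} and Theorem~\ref{th:mean}(a) with
$\beta=\frac d2+\frac14$ give \eqref{e:full}. By (c), it contains no
logarithm when $d<2k_*$. If $d\ge2k_*$, take the data from (d) and
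$\phi\in C_c^\infty(\mathring Q)$ with $u^{(k_*,1)}(\phi)\ne0$. If
\eqref{e:conj} held too, the two centrings tested against $\phi$ would differ
by $O(\eps^{d/2})=O(\eps^{k_*})$. This is impossible, since their difference
is a linear combination of functions $\eps^k(\log\eps)^j$ in which
$\eps^{k_*}\log\eps$ occurs.
\end{proof}

\begin{remark}
If $u_\eps$ is global and $\sup_z\E|u_\eps(z)|^2\lesssim\eps^{-C}$ for some
$C$, then $\|\E u_\eps-m_\eps\|_\infty\lesssim\eps^M$ for every $M$, by the
Cauchy--Schwarz inequality. The theorems then hold with $\E u_\eps$ in place
of $m_\eps$. This applies for instance when $G$ is bounded and $H$ is
Lipschitz, because then $\|u_\eps\|_\infty\lesssim1+\|\eta_\eps\|_{L^q}$ with
$q$ as in Assumption~\ref{ass}.
\end{remark}

\begin{remark}
Our assumption on the noise is weaker than that of \cite{HP}, and the field
in Theorem~\ref{th:mean}(d) satisfies both. On the other hand, \cite{HP}
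covers $d=1$ and needs only finitely many derivatives of the data. It also
gives the boundary condition for $u^{(1)}$ explicitly, whereas we do not
compute boundary conditions for the higher correctors.
\end{remark}

Here is a heuristic reason for the values of $k_*$. Let $K$ be the heat kernel
of $D$. Near an edge $\{x_1=x_2=0\}$, the effective potential
$\E(\eta_\eps K\eta_\eps)$ contains a term of order one living in a tube of
cross-section $\eps^2$. In the Neumann case this tube acts as a point source
in the transversal plane and adds $\eps^2\log r$ to the solution, where
$r^2=x_1^2+x_2^2$. The tube feels this correction at $r\simeq\eps$, which
creates a new source of strength $\eps^4\log\eps$. In the Dirichlet case $\uz$
itself behaves like $x_1x_2\log r$ and the heat kernel vanishes like
$x_1x_2$. Integrating their product over the tube gives $\eps^6\log\eps$.

The proofs do not use regularity structures. Section~\ref{s:noise} contains
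the assumption on $\eta$ and a power counting lemma, based on the
decomposition into clusters of \cite{Wei,HQ} that is also used in \cite{HP}.
In Section~\ref{s:lln} we approximate $u_\eps$ to any order by polynomials in
the noise. These are Taylor coefficients of a renormalised equation with
respect to the noise intensity, as considered in another context by Friz and
Klose \cite{FK}. Theorem~\ref{th:clt} is proved in Section~\ref{s:clt}.
Section~\ref{s:mean} proves parts (a) and (b) of Theorem~\ref{th:mean}. The
accuracy $\eps^{d-}$ comes from the fast decay of irreducible terms, a
mechanism known for divergence form equations from \cite{Bou,DGL}. Parts (c)
and (d) are proved in Section~\ref{s:edge}. The appendix contains two lemmas
on asymptotic expansions.

\paragraph{Notation.}
For $z=(t,x)$ we set $\|z\|=|t|^{1/2}\vee\max_i|x_i|$, $\jap z=1+\|z\|$ and
$\lambda\cdot z=(\lambda^2t,\lambda x)$. Distances, Lipschitz norms and
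lengths $|k|$ of multiindices are parabolic, while $C^r$ has its ordinary
meaning. For $\alpha<0$, the $\CC^\alpha$ norm of $f$ is the supremum of
$\lambda^{-\alpha}|f(\phi_z^\lambda)|$ over $\lambda\le1$, $z$ and $\phi$. Here
$\phi_z^\lambda(z')=\lambda^{-d-2}\phi(\lambda^{-1}\cdot(z'-z))$, and $\phi$ is
supported in the unit ball with $\|\phi\|_{C^r}\le1$. All $r>|\alpha|$ give
equivalent norms. We use two standard facts, see \cite{Hai}. Convolution with
$P$ improves local regularity by two, for non-integer exponents. If $f$ is
supported in $Q$ and $\|f(\phi_z^\lambda)\|_{L^p}\lesssim A\lambda^{\alpha_0}$
for all $p$, with $\alpha_0\le0$, then $\|f\|_{\CC^\alpha}$ is $O(A)$ in every
$L^p$ for $\alpha<\alpha_0$ (Kolmogorov's criterion).

\section{Assumptions on the Noise}\label{s:noise}

\subsection{Cumulant bounds}

Given points $z_1,\dots,z_p$, let $r_1\ge\dots\ge r_{p-1}$ be the edge lengths
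of a minimal spanning tree, and set
\[
W(z_1,\dots,z_p)=(1+r_1)^{-\bar c}\prod_{i=1}^{p-1}(1+r_i)^{-\bar c}.
\]

\begin{assumption}\label{ass}
There are $q>\frac{d+2}2$ and $\bar c>\frac{d+2}2$ such that the following
holds. The field $\eta$ is measurable and $\E|\eta(0)|^q<\infty$. Its
integrals against test functions have moments of all orders, with joint
cumulants given by functions $\kappa_p$. For every $p\ge2$,
\[
\|\kappa_p\|_{L^q(B(z_1,1)\times\dots\times B(z_p,1))}\le C_pW(z_1,\dots,z_p).
\]
\end{assumption}

We may suppose that $\bar c<d+2$. The conjugate exponent $q'$ satisfies
$dq'<d+2$ and $q'<2$.

\begin{remark}
The assumption in \cite[Sec.~2.1]{HP} includes the pointwise bound
$|\kappa_p|\lesssim\rho(r_1)\prod_i\rho(r_i)$, where
$\rho(r)=r^{-\bar c}\wedge r^{-\underline c}$ and $\underline c<\frac12$.
(The scales of the coalescence tree used there are comparable to the $r_i$.)
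The right side is at most a constant times
$W\sum\prod_e(1\wedge|e|)^{-2\underline c}$, where the sum runs over all
spanning trees and $|e|$ is the length of an edge. Together with the moment
condition of \cite{HP}, this gives Assumption~\ref{ass} with $q=d+2$. We need
no bounds on derivatives of $\kappa_p$.
\end{remark}

If $f\in L^{q'}$ has compact support, then
$\int f(z_1,\dots,z_n)\prod_i\eta(z_i)\,dz$ has moments of all orders, given by
the usual sum over partitions. To see this, approximate $f$ by sums of tensor
products of test functions. The integrals converge almost surely because
$\eta\in L^q_{\rm loc}$, and they are Cauchy in each $L^p$ because
$\kappa_p\in L^q_{\rm loc}$ for all $p$.

\begin{lemma}\label{l:white}
Let $\xi_\eps=\eps^{-d/2}\eta_\eps$ and let $f$ be measurable, bounded by one
and supported in a ball of radius $\lambda$. Then
$\|\xi_\eps(f)\|_{L^p}\lesssim\lambda^{(d+2)/2}$ for every $p$, and
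$\xi_\eps(f)\to\xi(f)$ in law.
\end{lemma}

\begin{proof}
We have $\xi_\eps(f)=\eps^{(d+2)/2}\eta(\tilde f)$, where
$\tilde f(y)=f(\eps\cdot y)$ is supported in a ball of radius $L=\lambda/\eps$.
If $L\le1$, the $p$th cumulant of $\eta(\tilde f)$ is
$O(\|\tilde f\|_{L^{q'}}^p)=O(L^{p(d+2)/2})$. If $L\ge1$, we sum $W$ over
lattice points according to the dyadic size $r$ of the longest edge, which
bounds this cumulant by a constant times
\[
L^{d+2}\sum_{1\le r\lesssim L}r^{(p-1)(d+2)-p\bar c}.
\]
This is $O(L^{d+2})$ for $p=2$ and $o(L^{p(d+2)/2})$ for $p\ge3$. Finally, the
variance of $\xi_\eps(f)$ tends to $\int f^2$, since $\kappa_2(0,\cdot)$ is
integrable with integral one.
\end{proof}

\subsection{Power counting}

A \emph{diagram} $\gamma$ is a finite rooted tree whose vertices are either
\emph{noisy} or \emph{plain}, together with a partition of the noisy vertices
into \emph{blocks} of size at least two. Each vertex $v$ carries a variable
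$z_v$, ranging over a fixed bounded set. For an edge $e$ with parent $e_+$ and
child $e_-$, we put $z_e=z_{e_+}-z_{e_-}$. Let $\kappa_B^\eps$ be the cumulant
of $\eta_\eps$ at the variables of the block $B$, and set
\[
k^\eps_\gamma=\prod_e\|z_e\|^{-d}\prod_B|\kappa_B^\eps|,\qquad
\omega(A)=\#\{v\in A\text{ noisy}\}+2\#\{v\in A\text{ plain}\}.
\]
Tile space-time by the cells $\eps\cdot(y+[0,1)^{1+d})$, $y\in\Z^{1+d}$. Assign
a cell $y_v$ to each vertex, and fix the variable of one vertex $v_0$ in its
cell. The integral of $k_\gamma^\eps$ over the cells of the other vertices is
at most a constant times
\begin{equation}\label{e:disc}
\hat k_\gamma(y)=\eps^{\omega(\gamma)-2}\prod_e\jap{y_e}^{-d}\prod_BW(y_B).
\end{equation}
This follows from scaling, translation invariance and H\"older's inequality.
Indeed, $\|z\|^{-d}\in L^{q'}_{\rm loc}$, and the $z_e$ are independent
integration variables since $\gamma$ is a tree.

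Let $\Pi$ be a partition of the vertex set. An edge is \emph{cut} if its
endpoints lie in different classes. The connected components left after
removing the cut edges are the \emph{pieces} of $\Pi$. A piece $A$ is
\emph{active} if some block meets both $A$ and its complement. We set
\[
\deg A=\omega(A)-2+\tfrac{d+2}2\,\mathbf 1_{A\text{ active}}.
\]
A single noisy vertex is active, so $\deg A\ge0$ for every piece. Active
pieces have $\deg A=\frac d2+\omega(A)-1\ge\frac d2$.

For a configuration $y$ and $i\ge0$, join two vertices if
$\|y_v-y_{v'}\|\le2^i$, and let $\Pi_i(y)$ be the partition into connected
components. Choose $i_\eps$ such that $2^{i_\eps}\simeq1/\eps$ bounds the
diameters of all configurations considered. Products over $i$ run over
$0\le i<i_\eps$. Note that
\begin{equation}\label{e:cut}
\jap{y_e}\simeq\prod_i2^{\mathbf 1\{e\text{ is cut by }\Pi_i(y)\}}.
\end{equation}

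\begin{lemma}\label{l:count}
Let $0\le X(y)\lesssim\prod_i2^{-a_i(\Pi_i(y))}$, where the $a_i$ take values
in $[0,\infty]$. Suppose that $a_i(\Pi)+\sum_A\deg A\ge E_i$ for every $\Pi$,
the sum running over its pieces. Then, summing over $y$ with $y_{v_0}$ fixed,
\[
\sum_yX(y)\hat k_\gamma(y)\lesssim\eps^{0-}\prod_i2^{-E_i}.
\]
\end{lemma}

\begin{proof}
The sequence $(\Pi_i)$ is monotone, so there are $O(i_\eps^C)$ possibilities
for it and we may fix one. A minimal spanning tree of $y$ has $|\Pi_i|-1$
edges longer than $2^i$. Hence the number of configurations is
$O(\prod_i2^{(d+2)(|\Pi_i|-1)})$. Let $N_B(\Pi)$ be the number of classes
meeting $B$ if this number is at least two, and zero otherwise. If
$N_B(\Pi_i)\ge2$, a minimal spanning tree of $y_B$ has at least $N_B(\Pi_i)-1$
edges longer than $2^i$. As the longest edge counts twice in $W$, we get
$W(y_B)\lesssim\prod_i2^{-\bar cN_B(\Pi_i)}$.

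By \eqref{e:cut}, a scale $i$ with $\Pi_i=\Pi$ having $m$ pieces therefore
contributes $2^{-a_i(\Pi)-E}$, where
\begin{align*}
E&=\omega(\gamma)-2+d(m-1)-(d+2)(|\Pi|-1)+\bar c\sum_BN_B\\
&=\sum_A(\omega(A)-2)+(d+2)(m-|\Pi|)+\bar c\sum_BN_B .
\end{align*}
A class made of $l\ge2$ pieces contributes $(d+2)(l-1)\ge l\frac{d+2}2$ to the
middle term. An active piece which is a whole class contributes at least
$\bar c$ to the last term. Thus $E\ge\sum_A\deg A$.
\end{proof}

An edge is a \emph{bridge} if no block has vertices on both sides of it. A
diagram without bridges is \emph{irreducible}. Removing the bridges splits any
diagram into irreducible ones, which we call its \emph{cores}. Each block lies
in a single core.

\begin{corollary}\label{c:core}
Let $\gamma$ be irreducible, fix the variable of any one vertex and integrate
over the others. Then, for $\ell\ge\eps$,
\[
\int k^\eps_\gamma\lesssim\eps^{((\omega(\gamma)-2)\wedge d)-},\qquad
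\int_{\diam\{z_v\}\ge\ell}k_\gamma^\eps\lesssim\eps^{0-}(\eps/\ell)^d .
\]
\end{corollary}

\begin{proof}
The trivial partition has total degree $\omega(\gamma)-2\ge0$. Any other
partition cuts an edge. This edge is not a bridge, so there are two active
pieces and the total degree is at least $d$. If the diameter is at least
$\ell$, then $\Pi_i$ is non-trivial whenever $2^i\le\ell/(C\eps)$.
\end{proof}

\section{Law of Large Numbers to All Orders}\label{s:lln}

\subsection{The kernels}

Let $K$ and $\Gamma$ be the Green's functions of $\partial_t-\Delta$ and $\CL$
on $Q$. We use the same letters for the integral operators. The method of
images gives $K(z,z')=\sum_R\pm P(z-Rz')$, where $R$ runs over the group
generated by the reflections in the faces of $D$. For $z,z'\in Q$ one has
$\|z-Rz'\|\ge\|z-z'\|$. With the Feynman--Kac formula, this yields
\begin{gather}
0\le\Gamma(z,z')\lesssim K(z,z')\lesssim\|z-z'\|^{-d},\qquad
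|\Gamma-K|(z,z')\lesssim\|z-z'\|^{2-d},\notag\\
|\Gamma(z,z'')-\Gamma(z',z'')|\lesssim\sum_{\bar z\in\{z,z'\}}
\Big(1\wedge\frac{\|z-z'\|}{\|\bar z-z''\|}\Big)\|\bar z-z''\|^{-d}.\label{e:incr}
\end{gather}
The last bound holds for $K$ by the usual derivative estimates, and passes to
$\Gamma$ through $\Gamma=K+KV\Gamma$. Since
\begin{equation}\label{e:u0}
\uz=u_0+K\big(\Delta u_0+H_\eta(\uz)\big),
\end{equation}
it also shows that $\uz$ is Lipschitz on $Q$.

Let $\dd(z)$ be the distance from $z$ to the union of the hyperplanes
$\{t=0\}$, $\{x_i=0\}$ and $\{x_i=1\}$. We claim that
\begin{equation}\label{e:b}
b_\eps(z):=\int_Q\Gamma(z,z')\kappa_2^\eps(z,z')\,dz'-c_\eta
\qquad\text{satisfies}\qquad|b_\eps(z)|\lesssim(1+\dd(z)/\eps)^{-2}.
\end{equation}
Indeed, $c_\eta=\int P(z-z')\kappa_2^\eps(z,z')\,dz'$. Distinguishing whether or
not $\|z-z'\|\le\dd(z)/2$, we find
\[
|\Gamma(z,z')\mathbf 1_Q(z')-P(z-z')|\lesssim\|z-z'\|^{-d}
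\big(1\wedge\|z-z'\|^2\dd(z)^{-2}\big),
\]
and \eqref{e:b} follows by scaling.

\subsection{Expansion in trees}

Let $F(w)=H_\eta(\uz+w)-H_\eta(\uz)-Vw$. For parameters $h,\varsigma\in\R$,
consider
\begin{equation}\label{e:h}
\CL w=F(w)+h\varsigma+hG(\uz+w)\eta_\eps-h^2c_\eta(GG')(\uz+w).
\end{equation}
For $h=1$ and $\varsigma=0$ this is the equation for $u_\eps-\uz$. Since $F$
vanishes to second order, \eqref{e:h} has a unique solution
$\sum_{n\ge1}h^nw_n^\varsigma$ as a formal power series. We write $w_n=w_n^0$,
which agrees with the earlier definition of $w_1$.

To describe the coefficients, consider planar rooted trees $\tau$ with noisy
and plain vertices, in which no plain vertex has exactly one child. A vertex
$v$ with $k$ children has the weight $g_v=G^{(k)}(\uz)/k!$ if it is noisy,
$g_v=H_\eta^{(k)}(\uz)/k!$ if it is plain and $k\ge2$, and $g_v=1$ if it is a
plain leaf. Attach the root to an extra vertex $\star$ located at $z$, and form
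\[
\int\prod_vg_v(z_v)\prod_{v\text{ noisy}}\eta_\eps(z_v)
\prod_e\Gamma(z_{e_+},z_{e_-})\prod_{v\ne\star}dz_v ,
\]
with all variables in $Q$. A \emph{matching} is a set of disjoint edges with
noisy endpoints. For each edge of a matching, replace
$\eta_\eps(z_{e_+})\Gamma(z_{e_+},z_{e_-})\eta_\eps(z_{e_-})$ by
$-c_\eta\delta(z_e)$. Let $w_\tau(z)$ be the sum of the resulting integrals
over all matchings, including the empty one. If $\tau$ has $n(\tau)$ noisy
vertices and $l(\tau)$ plain leaves, then
\[
w_n^\varsigma=\sum_{n(\tau)+l(\tau)=n}\varsigma^{l(\tau)}w_\tau ,
\]
and the sum is finite. To check this, decompose a tree at its root. A matched
root with $k$ other children has $k+1$ positions for its partner, hence total
weight $G^{(k+1)}(\uz)/k!$. Matched roots therefore produce exactly the last
term of \eqref{e:h}.

\begin{proposition}\label{p:tree}
If $n=n(\tau)\ge1$, then
$\E(\|w_\tau\|_\infty^p)^{1/p}\lesssim\eps^{(1\vee\frac n3)-}$ for every $p$.
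\end{proposition}

\begin{proof}
Let $p$ be even and attach $p$ copies of $\tau$ to $\star$, which we regard as
a plain vertex. Then $\E w_\tau(z)^p$ is a sum over the partitions of their
noisy vertices into blocks. Call a block a \emph{link} if it consists of a
vertex $v$ and a child $v'$ of $v$. Summing over matchings amounts to giving
each link the kernel $\Gamma\kappa_2^\eps-c_\eta\delta$ instead of
$\Gamma\kappa_2^\eps$.

\smallskip\noindent\textbf{Step 1: the links.}
The other factors involving $z_{v'}$ form the function
$f(z_{v'})=g_{v'}(z_{v'})\prod_u\Gamma(z_{v'},z_u)$, with $u$ running over the
children of $v'$. Integration in $z_{v'}$ gives
\[
b_\eps(z_v)f(z_v)+\int_Q(\Gamma\kappa_2^\eps)(z_v,z_{v'})
\big(f(z_{v'})-f(z_v)\big)\,dz_{v'} .
\]
No child of $v'$ is the lower vertex of a link, so this can be done for all
links at once. We expand $f(z_{v'})-f(z_v)$ as a telescoping sum and use
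\eqref{e:incr} and the Lipschitz continuity of $g_{v'}$. This bounds the moment
by finitely many integrals of functions $k_\gamma^\eps$, in which each link has
been treated in one of two ways.
\begin{enumerate}
\item[(A)] It is collapsed to one plain vertex $v$, with the extra factor
$(1+\dd(z_v)/\eps)^{-2}$.
\item[(B)] It is kept, some children of $v'$ are reattached to $v$, and there
is an extra factor $1\wedge\|z_v-z_{v'}\|/\|z_e\|$. Here $e$ is an edge with
exactly one endpoint in the link. (For the increment of $g_{v'}$, take the edge
from $v$ to its parent.)
\end{enumerate}
These operations preserve $\omega$ and create no new links.

Pass to the lattice by \eqref{e:disc}. The factor in (B) becomes
$1\wedge\jap{y_v-y_{v'}}/\jap{y_e}$. We claim that the factor in (A) may be
replaced by $\sum_{e\ni v}\jap{y_e}^{-1}$. Fix the other variables and let
$r(y_v)=\min_{e\ni v}\jap{y_e}$. The rest of the summand depends on $y_v$ only
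through these $\jap{y_e}$. Like $r$ itself, it changes by a bounded factor when
$y_v$ moves by at most $r/2$. Bound it by its average over that ball and
exchange the two sums. The average of the factor in (A) over a lattice ball of
radius $r$ is $O(1/r)$, which proves the claim. We apply it to one collapsed
vertex after another.

By \eqref{e:cut}, the extra factors now satisfy the hypothesis of
Lemma~\ref{l:count}, with $a_i(\Pi)$ the number of links, collapsed or not,
that form a piece of $\Pi$ on their own.

\smallskip\noindent\textbf{Step 2: the degrees.}
Let $A$ be a piece not containing $\star$. Suppose that it holds $n(A)\ge1$ of
the original noisy vertices, a collapsed link counting twice. If $A$ is active,
then $\deg A\ge\omega(A)$ since $d\ge2$. If it is inactive and $\omega(A)\ge3$,
then $\deg A\ge\omega(A)/3$. Otherwise $A$ is a link and contributes one to
$a_i$. In all cases,
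\begin{equation}\label{e:gain}
A\text{ contributes at least }1\vee\tfrac13n(A)\text{ to }a_i(\Pi)+\textstyle\sum\deg .
\end{equation}
The piece $A_\star$ containing $\star$ has degree at least
$\omega(A_\star\setminus\{\star\})$, which is additive over the copies of
$\tau$. Each copy thus contributes at least $1\vee\frac n3$, and
Lemma~\ref{l:count} gives
$\|w_\tau(z)\|_{L^p}\lesssim\eps^{(1\vee\frac n3)-}$ uniformly in $z$.

\smallskip\noindent\textbf{Step 3: the supremum.}
Choose $\theta\in(0,1)$ with $(d+\theta)q'<d+2$. H\"older's inequality and
\eqref{e:incr} give the crude bound
$\|w_\tau(z)-w_\tau(z')\|_{L^p}\lesssim\eps^{-n}\|z-z'\|^\theta$. Interpolate
with the bound of Step 2, giving the crude bound a small weight, and apply
Kolmogorov's continuity theorem with $p$ large.
\end{proof}

\subsection{Comparison with the solution}

Set $U_N^\varsigma=\uz+\sum_{n\le N}w_n^\varsigma$ and $U_N=U_N^0$.

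\begin{proposition}\label{p:comp}
Let $M\ge1$ and let $N$ be large enough, depending only on $M$, $d$ and $q$.
Outside an event of probability $O(\eps^M)$, the solution $u_\eps$ exists on
$[0,T]$ and $\|u_\eps-U_N\|_\infty\lesssim\eps^M$.
\end{proposition}

\begin{proof}
Modify $G$ and $H$ at distance more than $2$ from the range of $\uz$, so that
they have compact support. As $K$ maps $L^q$ into continuous functions, the
modified equation has a unique global solution. We shall see that it stays
within $1$ of $\uz$, so it also solves the original equation.

By Proposition~\ref{p:tree} and Markov's inequality, we may assume that
$\|\eta_\eps\|_{L^q(Q)}\le\eps^{-M-1}$ and
$\|w_\tau\|_\infty\lesssim\eps^{n(\tau)/4}$ for all trees involved. For
$|\varsigma|\le\eps$, this gives $\|w_n^\varsigma\|_\infty\lesssim\eps^{n/4}$ and
$\|U_N^\varsigma-U_N\|_\infty\lesssim|\varsigma|$. Write
$\mathcal F(u)=H(u)+G(u)\eta_\eps$. Let $X=C(1+|\eta_\eps|)$, with $C$ so large
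that $X$ bounds the Lipschitz constant of $\mathcal F$. Taylor's formula in $h$
shows that
\[
(\partial_t-\Delta)U_N^\varsigma=\mathcal F(U_N^\varsigma)+\varsigma+\mathcal E,
\qquad|\mathcal E|\le Xr,\qquad r=C_N\eps^{(N-1)/4}.
\]

The operator $K_\Lambda=(\partial_t-\Delta+\Lambda)^{-1}$ is positive and has
norm $O(\Lambda^{-\nu})$ from $L^q$ to $L^\infty$, where
$\nu=1-\frac{d+2}{2q}>0$. Take $\Lambda=\eps^{-(M+2)/\nu}$. For small $\eps$,
the operator $K_\Lambda X$ then has norm at most $\frac12$ on $L^\infty$. So
$Y=K_\Lambda X(Y+r)$ has a solution with $0\le Y\le r$. Let $\varsigma=\eps^M$
and take $N$ so large that $\Lambda r\le\varsigma$ for small $\eps$. Then
\[
(\partial_t-\Delta)(U_N^\varsigma+Y)
=\mathcal F(U_N^\varsigma)+XY+(\mathcal E+Xr)+(\varsigma-\Lambda Y)
\ge\mathcal F(U_N^\varsigma+Y).
\]
Hence $Z=U_N^\varsigma+Y-u_\eps$ satisfies $Z=K(aZ+g)$ with $a,g\in L^q$ and
$g\ge0$. It follows that $Z\ge0$, by the maximum principle for bounded $a$ and
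by approximation in $L^q$ in general. In the same way
$u_\eps\ge U_N^{-\varsigma}-Y$. Both barriers are within $O(\eps^M)$ of $U_N$,
and $\|U_N-\uz\|_\infty\lesssim\eps^{1/4}$.
\end{proof}

In particular, $\mathbf P(\Omega_\eps^c)\lesssim\eps^M$ for every $M$. Since
$u_\eps$ is bounded on $\Omega_\eps$ and $\|U_N\|_\infty$ has bounded moments, we
also obtain, for any $M$ and $p$ and all large $N$,
\begin{equation}\label{e:approx}
\E\big(\|u_\eps-U_N\|_\infty^p\,\big|\,\Omega_\eps\big)^{1/p}
+\|m_\eps-\E U_N\|_\infty\lesssim\eps^M .
\end{equation}

\section{Central Limit Theorem}\label{s:clt}

From now on $\varsigma=0$, and functions on $Q$ are extended by zero unless we
say otherwise.

\begin{proposition}\label{p:centred}
If $n(\tau)\ge2$, then for every $p$, uniformly over $z$, $\lambda\le1$ and
$\phi$,
\[
\|(w_\tau-\E w_\tau)(\phi_z^\lambda)\|_{L^p}\lesssim
\lambda^{1-\frac d2}\eps^{(\frac d2+1)-}.
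\]
\end{proposition}

\begin{proof}
We repeat the proof of Proposition~\ref{p:tree} with two changes. First, by
inclusion and exclusion, centring leaves only those partitions in which each
copy of $\tau$ shares a block with another copy. Second, with $a=\frac d2-1$,
the kernel of an edge $e$ at $\star$ is now bounded by
\[
\int|\phi_z^\lambda(z')|\Gamma(z',z_{e_-})\,dz'\lesssim(\lambda+\|z_e\|)^{-d}
\le\lambda^{-a}\|z_e\|^{a}\|z_e\|^{-d}.
\]
By \eqref{e:cut}, the factor $\|z_e\|^a$ adds $a$ to $a_i(\Pi)$ whenever $\Pi$
does not cut $e$.

Fix $\Pi$ and a copy of $\tau$. If its edge at $\star$ is not cut, let $A$ be
the part of $A_\star$ lying in that copy. Otherwise, let $A$ be a piece of the
copy which meets a shared block, so that $A$ is active. In both cases $A$
contributes at least $\frac d2+\omega(A)-1$. This is at least $\frac d2+1$,
unless $A$ is a single noisy vertex. In that case another piece of the copy
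holds a noisy vertex and contributes at least one by \eqref{e:gain}. So
Lemma~\ref{l:count} applies with $E_i=p(\frac d2+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
The first moment bound follows from \eqref{e:approx} and
Proposition~\ref{p:tree}. The second follows from \eqref{e:approx},
Proposition~\ref{p:centred} and Kolmogorov's criterion, since $\E w_1=0$.

It remains to consider
$\eps^{-d/2}w_1(\phi)=\xi_\eps(G(\uz)\Gamma^*\phi)$, which converges in law to
$v(\phi)$ by Lemma~\ref{l:white}. We have
$|\Gamma^*\phi_z^\lambda(z')|\lesssim(\lambda+\|z-z'\|)^{-d}$. Applying the same
lemma on dyadic annuli around $z$ gives
\[
\|\eps^{-d/2}w_1(\phi_z^\lambda)\|_{L^p}\lesssim\lambda^{1-d/2}(1+|\log\lambda|).
\]
Kolmogorov's criterion and the compact embeddings between H\"older spaces now
give tightness in $\CC^\alpha(Q)$ for $\alpha<1-\frac d2$.
\end{proof}

\section{Expansion of the Mean}\label{s:mean}

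Fix $N\ge4d$ such that \eqref{e:approx} holds with $M=d$ and $p=1$, and set
\[
\mu_\eps=\sum_{n\le N}\E w_n,\qquad
f_\eps=(\partial_t-\Delta)\mu_\eps\quad\text{in }\mathring Q.
\]
Then $m_\eps=\uz+\mu_\eps+O(\eps^d)$ uniformly, and $\mu_\eps=Kf_\eps$. We now
regard each matched edge as a single plain vertex. Then $f_\eps$ is a finite
sum of functions $I_\eps$ associated with diagrams,
\begin{equation}\label{e:I}
I_\eps(\phi)=\int\phi(z_o)\prod_vg_v(z_v)\prod_e\Gamma(z_{e_+},z_{e_-})
\prod_B\kappa_B^\eps\,\prod_vdz_v .
\end{equation}
Here $o$ is the root, all variables range over $Q$, and each $g_v$ is a smooth
function of $\uz$. We write $n$ for the number of noisy vertices.

\begin{proposition}\label{p:exp}
For each such diagram there are finitely many distributions $I^{(k,j)}$,
$0\le k<d$, such that for $\beta\in(0,d)\setminus\Z$ and $\alpha<-\beta$,
\[
\Big\|I_\eps-\sum_{k<\beta}\sum_j\eps^k(\log\eps)^jI^{(k,j)}
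\Big\|_{\CC^\alpha(\R^{1+d})}\lesssim\eps^\beta .
\]
\end{proposition}

There are two difficulties: $\uz$ need not be smooth up to the boundary, and
the cumulants decay slowly. We remove both by approximations which are kept
fixed while $\eps$ ranges over an interval $[\eps_0/4,\eps_0]$.
Lemma~\ref{l:camp} then assembles the expansions obtained on these intervals.

\subsection{Reduction to smooth coefficients}

Call a family of smooth functions $(g_\sigma)_{\sigma\le1}$ on a convex polytope
\emph{tame} if $\|g_\sigma\|_{C^r}\lesssim\sigma^{-2r}$ for every $r\ge0$.
Stein's extension operator \cite[Ch.~VI]{Ste} is bounded on every $C^r$, so
such a family extends to the whole space with the same bounds and with fixed
compact support.

Let $\chi_\sigma$ be a cutoff function which vanishes for $\dd\le\sigma$, equals
one for $\dd\ge2\sigma$, and satisfies
$|\partial^k\chi_\sigma|\lesssim\sigma^{-|k|}$. Interior parabolic estimates
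give $|\partial^k\uz|\lesssim\dd^{-|k|}$. Hence $\chi_\sigma g(\uz)$ is tame for
every smooth $g$.

Extend $V_\sigma=\chi_\sigma V$ by even reflections, and let $\Gamma_\sigma$ be
the Green's function of $\partial_t-\Delta-V_\sigma$ on $Q$. Then
$0\le\Gamma_\sigma\lesssim K$. The Feynman--Kac formula gives
$\Gamma_\sigma(z,z')=\sum_R\pm P(z-Rz')a(z,Rz')$, where
\begin{equation}\label{e:a}
a(z,z')=\E\exp\Big((t-t')\int_0^1V_\sigma\big(z'+r(z-z')
+(0,\sqrt{2(t-t')}\,\mathsf b_r)\big)\,dr\Big)
\end{equation}
and $\mathsf b$ is a standard Brownian bridge. By symmetry of $\mathsf b$, this
is a smooth even function of $\sqrt{t-t'}$. It is therefore smooth on
$\{t\ge t'\}$, and each derivative costs at most $\sigma^{-2}$. The terms with
$RD\cap D=\emptyset$ are smooth on $Q^2$ and summable. Thus
\begin{equation}\label{e:Gsigma}
\Gamma_\sigma(z,z')=a_0(z,z')+\sum_{R:\,RD\cap D\ne\emptyset}a_R(z,z')P(z-Rz')
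\end{equation}
with $a_0$ and $a_R$ tame. The same holds for $K$. By a \emph{tame diagram} we
mean an integral \eqref{e:I} in which the weights are tame and each edge
carries $K$ or $\Gamma_\sigma$.

\begin{lemma}\label{l:tame}
For every $M$ there is a finite sum $I^\sigma_\eps$ of tame diagrams, each with
$n$ noisy vertices, such that
$|I_\eps(\phi)-I_\eps^\sigma(\phi)|\lesssim\eps^{-n}\sigma^M\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the smallest algebra of families of functions on $Q$ which
contains the tame ones and is stable under $K$. Its elements are uniformly
bounded. Let $\mathcal A_M$ consist of the families that are uniformly within
$O(\sigma^M)$ of an element of $\mathcal A$. This is again an algebra.

If $\uz\in\mathcal A_M$, then $g(\uz)\in\mathcal A_M$ for every smooth $g$.
Indeed, mollification gives a tame $\bar u$ with $|\uz-\bar u|\lesssim\sigma$,
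and we can expand $g$ around $\bar u$ to order $M$. Next, the operator
$K(1-\chi_\sigma)$ has norm $O(\sigma)$ on $L^\infty$, so it maps $\mathcal A_M$
into $\mathcal A_{M+1}$. Splitting $H_\eta(\uz)$ in \eqref{e:u0} into
$\chi_\sigma H_\eta(\uz)$ and $(1-\chi_\sigma)H_\eta(\uz)$, we get
$\uz\in\mathcal A_{M+1}$. By induction, $g(\uz)\in\mathcal A_M$ for all $M$.

Similarly, the resolvent identity shows that
$\Gamma-\sum_{j<M}(\Gamma_\sigma(1-\chi_\sigma)V)^j\Gamma_\sigma$ has norm
$O(\sigma^M)$ from $L^q$ to $L^\infty$. Substitute this sum for every $\Gamma$ in
\eqref{e:I}, and replace $V$ and the $g_v$ by their approximations in
$\mathcal A$. This only adds plain vertices. The error is bounded by H\"older's
inequality, integrating from the leaves to the root, since
$\prod_B\kappa_B^\eps$ has $L^q$ norm $O(\eps^{-n})$.
\end{proof}

\subsection{Existence of the expansion}

Consider a tame diagram. As coordinates we use the positions of the roots of
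its cores, together with the vector $y$ of the positions of all other vertices
relative to the roots of their cores. For $L\ge1$, let $I_{\eps,L}$ be the
integral restricted to $\|y\|\le L\eps$. Integrating from the leaves to the root
and using Corollary~\ref{c:core} for each core, we obtain, uniformly in $\sigma$,
\begin{equation}\label{e:trunc}
\|I_\eps\|_\infty\lesssim\eps^{0-},\qquad
\|I_\eps-I_{\eps,L}\|_\infty\lesssim\eps^{0-}L^{-d}.
\end{equation}
The first bound also holds for the original diagram.

With $s=L\eps$, stationarity allows us to write
$\mathbf 1_{\|y\|\le s}\prod_B\kappa_B^\eps=\eps^{-n}\psi(s^{-1}\cdot y)$. The
function $\psi$ depends on $L$ but not on $\eps$. It is supported in the unit
ball and satisfies $\|\psi\|_{L^q}\lesssim1$. By \eqref{e:Gsigma},
$\eps^nI_{\eps,L}(\phi)$ is then a finite sum of integrals
\begin{equation}\label{e:J}
\CJ(s)=\int\Phi\;\prod_{e\in E'}P(z_{e_+}-R_ez_{e_-})\prod_v\mathbf 1_Q(z_v)\;
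\psi(s^{-1}\cdot y)\prod_vdz_v ,
\end{equation}
where $E'$ is a set of edges and $\Phi$ is $\phi(z_o)$ times a tame function.
Both $P$ and the Heaviside function are homogeneous of integer degree and smooth
away from the origin. The tree structure shows that any product of the singular
factors is locally in $L^{q'}$. So Lemma~\ref{l:sal} applies to \eqref{e:J}.

\begin{proof}[Proof of Proposition~\ref{p:exp}]
Fix a small $\theta>0$ and a test function $\phi_z^\lambda$. For
$\eps_0\le\lambda$ and $\eps\in[\eps_0/4,\eps_0]$, set
\[
\sigma=\eps_0^\theta,\qquad L=\lambda\eps_0^{3\theta-1}.
\]
We claim that there is a function $\mathsf p$, lying in a space $\CP$ as in
Lemma~\ref{l:camp} which depends only on $\theta$ and the diagram, such that on
this interval
\begin{equation}\label{e:local}
|I_\eps(\phi_z^\lambda)-\mathsf p(\eps)|\lesssim\eps_0^{-\theta}L^{-d}
=\eps_0^{-\theta'}(\eps_0/\lambda)^d,\qquad\theta'=(3d+1)\theta .
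\end{equation}
If $L<1$, take $\mathsf p=0$. Otherwise apply Lemma~\ref{l:tame}. Since
$\|\phi_z^\lambda\|_\infty\le\eps_0^{-d-2}$, the error is $O(\eps_0^d)$ for $M$
large. Next truncate by \eqref{e:trunc}, and apply Lemma~\ref{l:sal} with a
large exponent $\beta'$. We have
$\|\Phi\|_{[\beta']}\lesssim\lambda^{-d-2}(\lambda\sigma^2)^{-\beta'-2}$ and
$s\le\lambda\sigma^3$. The remainder is therefore $O(\eps_0^{\theta\beta'-C})$,
with $C$ independent of $\beta'$. Taking $\beta'$ large proves \eqref{e:local}.

Let $\theta'<\frac12\wedge(d-\beta)$, and apply Lemma~\ref{l:camp} to
$I_\eps(\phi_z^\lambda)$ as a function of $\eps/\lambda$. It gives coefficients
$c_{k,j}=O(\lambda^{-\theta'})$ such that, for $\eps\le\lambda$,
\[
\Big|I_\eps(\phi_z^\lambda)-\sum_{0\le k<\beta}\sum_jc_{k,j}
(\eps/\lambda)^k\log^j(\eps/\lambda)\Big|\lesssim\lambda^{-\theta'}(\eps/\lambda)^\beta .
\]
For $\eps>\lambda$ the same bound holds for each term separately. Coefficients
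of such an expansion are unique. So the coefficient of $\eps^k(\log\eps)^j$ is
linear in the test function and independent of $\theta$ and $\beta$. By the case
$\lambda=1$ it is a distribution $I^{(k,j)}$. Since $\theta'$ is arbitrarily
small, the last display is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}(a)]
On $\mathring Q$ we have $\mu_\eps=P*\sum_R\pm f_\eps\circ R$. Apply this operator
to the expansion of $f_\eps$. We obtain distributions $u^{(k,j)}$ such that
\begin{equation}\label{e:mu}
\|\mu_\eps-\mu_\eps^{<\beta}\|_{\CC^\alpha(Q)}\lesssim\eps^\beta
\quad\text{for }\alpha<2-\beta,\qquad
\mu_\eps^{<\beta}:=\sum_{k<\beta}\sum_j\eps^k(\log\eps)^ju^{(k,j)}.
\end{equation}
The terms with $k=0$ vanish because $\|\mu_\eps\|_\infty\lesssim\eps^{1-}$. It
remains to recall that $m_\eps=\uz+\mu_\eps+O(\eps^d)$.
\end{proof}

\subsection{Equations for the correctors}

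\begin{proof}[Proof of Theorem~\ref{th:mean}(b) and of the smoothness of $u^{(k,j)}$]
We first derive a closed equation for $\mu_\eps$. Give plain vertices the
nonlinearity $F_v(w)=F(w)-h^2c_\eta(GG')(\uz+w)$, and noisy vertices
$F_v(w)=hG(\uz+w)$. For an irreducible planar diagram $\gamma$ in which $v$ has
$k_v$ children, set
\[
\CN_\gamma[\mu](z_o)=\int\prod_v\frac{F_v^{(k_v)}(\mu)(z_v)}{k_v!}
\prod_e\Gamma(z_{e_+},z_{e_-})\prod_B\kappa_B^\eps\prod_{v\ne o}dz_v .
\]
The formal series $\mu=\sum h^n\E w_n$ satisfies
$\CL\mu=\sum_\gamma\CN_\gamma[\mu]$. To see this, group the diagrams according to
the core containing the root. There are $\binom{k_v+i}{i}$ ways to insert $i$
bridges among the children of $v$, and the subtree below each bridge sums to
$\mu$. This gives the Taylor series of $F_v^{(k_v)}(\mu)/k_v!$.

Now add up the coefficients of $h^n$ for $n\le N$ and set $h=1$. By
Corollary~\ref{c:core}, the terms with $\omega(\gamma)\ge d+2$ are $O(\eps^{d-})$.
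Any other $\gamma$ carries at most $d+1$ explicit powers of $h$. As
$\E w_n=O(\eps^{\frac n3-})$ and $N\ge4d$, Taylor's formula shows that its terms
add up to $\CN_\gamma[\mu_\eps]+O(\eps^{d-})$. Hence
$\CL\mu_\eps=\CN[\mu_\eps]+O(\eps^{d-})$ uniformly, where, with $m=\uz+\mu$,
\[
\CN[\mu]=F(\mu)+G'(m)\int(\Gamma\kappa_2^\eps-c_\eta\delta)(\cdot,z')G(m(z'))\,dz'
+\sum_{3\le\omega(\gamma)\le d+1}\CN_\gamma[\mu].
\]

Let $O'\Subset O\Subset\mathring Q$ be open. By Corollary~\ref{c:core}, restricting
all integrals to $O$ changes $\CN[\mu]$ on $O'$ by $O(\eps^{d-})$, for bounded
$\mu$. We make this restriction and record two properties of $\CN$.

First, if $\mu$ and $\bar\mu$ are $O(\eps^{1/2})$ in $\mathrm{Lip}(O)$, then
\begin{equation}\label{e:lip}
\|\CN[\mu]-\CN[\bar\mu]\|_{L^\infty(O')}\lesssim
\eps^{1/2}\|\mu-\bar\mu\|_{\mathrm{Lip}(O)}+\eps^{d-}.
\end{equation}
For the first term of $\CN$ this holds because $F'(0)=0$. For the second it
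follows from \eqref{e:b} and $\int\Gamma|\kappa_2^\eps|\|z-z'\|\,dz'\lesssim\eps$.
For the third it follows from Corollary~\ref{c:core}.

Second, for $\bar\mu$ in a bounded subset of $C^\infty(\bar O)$, we have on $O'$
\begin{equation}\label{e:jet}
\CN[\bar\mu]=F(\bar\mu)+\sum_{1\le i<d}\eps^i\Xi_i[\bar\mu]+O(\eps^{d-}),
\end{equation}
where $\Xi_i[\bar\mu]$ is a polynomial in $V$, the functions
$G^{(l)}(\uz+\bar\mu)$ and $H^{(l)}(\uz+\bar\mu)$, and their derivatives. To prove
this, note that $\Gamma(z,z')=P(z-z')a(z,z')+O(1)$ on $O^2$, with $a$ as in
\eqref{e:a} for a small fixed $\sigma$. An edge carrying the error is bounded by
$\|z_e\|^{-d}\diam\{z_v\}^d$ and contributes $O(\eps^{d-})$, by
Corollary~\ref{c:core} on dyadic shells. Now expand all smooth factors around
$z_o$ to parabolic order $d+1-\omega(\gamma)$. The Taylor coefficients of $a$ on
the diagonal are polynomials in the derivatives of $V$. Rescaling
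Corollary~\ref{c:core} shows that $k_\gamma^1$ has mass
$O(L^{\omega(\gamma)-2-d+\theta})$ on configurations of diameter about $L\ge1$,
for every $\theta>0$. So the integrals defining the coefficients converge on the
whole space, and both their tails and the Taylor remainders are $O(\eps^{d-})$.
The term of order zero in the second term of $\CN$ vanishes by the definition of
$c_\eta$. This proves \eqref{e:jet}.

We now show by induction on $\beta\in[\frac12,d)\setminus\Z$ that the $u^{(k,j)}$
with $k<\beta$ are smooth and satisfy (b), and that
$\mu_\eps-\mu_\eps^{<\beta}=O(\eps^\beta)$ in $\mathrm{Lip}_{\rm loc}(\mathring Q)$.
For $\beta=\frac12$ this follows from \eqref{e:mu}. Assume it for $\beta$, and let
$\beta'\in(\beta,\beta+\frac12]$ be a non-integer less than $d$. By \eqref{e:lip}
and \eqref{e:jet}, locally uniformly,
\[
\CL\mu_\eps=\CN[\mu_\eps^{<\beta}]+O(\eps^{\beta'})
=\sum_{k<\beta'}\sum_j\eps^k(\log\eps)^j\Psi_{k,j}+O(\eps^{\beta'}).
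\]
As $F$ vanishes to second order, $\Psi_{k,j}$ involves only correctors with
$k'<k$. Comparison with \eqref{e:mu} gives $\CL u^{(k,j)}=\Psi_{k,j}$, so
$u^{(k,j)}$ is smooth by hypoellipticity. Finally, $r=\mu_\eps-\mu_\eps^{<\beta'}$
is $O(\eps^{\beta'})$ in a negative H\"older norm, and $\CL r=O(\eps^{\beta'})$
locally uniformly. Interior regularity gives $r=O(\eps^{\beta'})$ in
$\mathrm{Lip}_{\rm loc}$.
\end{proof}

\section{Edge Terms}\label{s:edge}

Let $\Sigma$ be the union of the faces of codimension two of the box $Q$. We say
that a bridge $e$ is \emph{$\rho$-singular} in a given configuration if
$\dist(z_{e_+},\Sigma)\vee\|z_e\|\le\rho$. We shall show that logarithms come only
from singular bridges, and that these contribute at order $k_*$.

\subsection{Configurations without singular bridges}

\begin{lemma}\label{l:trans}
Write $z=(\zeta,r)$, where $r$ is one of the $1+d$ coordinates. Let $\Phi(\zeta)$
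be smooth and supported in a fixed compact set. Then
$r\mapsto\int P(\zeta,r)\Phi(\zeta)\,d\zeta$ is smooth up to the boundary on each
of $\{r>0\}$ and $\{r<0\}$. Its derivatives of parabolic order $l$ are bounded by
a constant times $\max_{|k|\le l}\|\partial^k\Phi\|_\infty$.
\end{lemma}

\begin{proof}
For $r\ne0$, the heat equation expresses $\partial_r^2P$, or $\partial_rP$ if $r$
is time, through derivatives in $\zeta$. Integrate these by parts. Then use that
$P$, and $|\partial_rP|$ if $r$ is spatial, have integrals over compact sets of
$\zeta$ that are bounded uniformly in $r$.
\end{proof}

\begin{lemma}\label{l:smooth}
Let $\rho$ be small. Suppose that in \eqref{e:J} one has
$|\partial^k\Phi|\lesssim\rho^{-|k|}$ for all $k$, and that $\Phi$ vanishes whenever
some bridge is $\rho/2$-singular. Then there are $c_0>0$ and integers $m,C\ge0$,
depending only on the diagram, such that for every $l$ and $0<s\le c_0\rho$,
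\[
|\partial_s^l(s^{-m}\CJ(s))|\lesssim\rho^{-C-l}\|\psi\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Call a function \emph{regular} if its derivatives are $O(\rho^{-C-|k|})$, with $C$
independent of $k$.

\smallskip\noindent\textbf{Step 1: localisation.}
By a partition of unity with $O(\rho^{-C})$ terms, we may assume that each $z_v$
lies in a ball of radius $c_0\rho$. Any factor $P$ whose argument stays at
distance $c_0\rho$ from the origin is regular there, and we absorb it into $\Phi$.
For each remaining factor, the two endpoints and all faces in which $R_e$ reflects
are within $O(c_0\rho)$ of one another.

Delete the bridges that no longer carry a factor $P$, and call the components
\emph{groups}. Each has diameter $O(c_0\rho)$. Take $c_0$ small. By the condition
on the support of $\Phi$, a group that contains a bridge is at distance at least
$\rho/4$ from $\Sigma$. So at most one face of $Q$ lies within $\rho/8$ of it. Call
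the coordinate orthogonal to that face \emph{normal}, and the others
\emph{tangential}. If there is no such face, choose the normal coordinate
arbitrarily.

\smallskip\noindent\textbf{Step 2: the bridges.}
In such a group, the indicator functions and the reflections involve only normal
coordinates. For each remaining bridge $e$, the point $z_{e_-}$ is the root of a
core. Replace its tangential coordinates by the tangential part $\zeta_e$ of
$z_e$. The variable $\zeta_e$ occurs only in $\Phi$ and in the factor
$P(\zeta_e,r_e)$ of $e$, where $r_e$ is the normal part of $z_{e_+}-R_ez_{e_-}$.
Integrate out all the $\zeta_e$. By Lemma~\ref{l:trans}, the result is regular up
to the boundary on each region where the signs of the $r_e$ are fixed.

\smallskip\noindent\textbf{Step 3: the cores.}
Replace $y$ by $s\cdot y$. A factor $P$ inside a core becomes $s^{-d}$ times a
product of one-dimensional heat kernels $p_t$, where $t\le2$ depends only on $y$.
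In a direction $i$ that is not reflected, this kernel is $p_t(y_{e,i})$. In a
reflected direction it is $p_t(x/s)$, where $x\ge s|y_{e,i}|$ is the sum of the
distances of the two endpoints to the face. In that case we write
\[
p_t(x/s)=\int_{|y_{e,i}|}^\infty\mathbf 1_{x\le sa}\,|p_t'(a)|\,da,
\qquad\text{noting that}\qquad
\int_{|y_{e,i}|}^\infty(1+a)^l|p'_t(a)|\,da\lesssim p_{2t}(y_{e,i}).
\]
After removing a power $s^m$, we have written $\CJ(s)$ as an integral over $y$ and
the variables $a$. The measure does not depend on $s$, and its moments are
$O(\|\psi\|_{L^q})$.

\smallskip\noindent\textbf{Step 4: polyhedra.}
Fix $y$ and $a$. In each group, measure each coordinate from the nearby face, if
there is one. What remains is a finite sum of integrals of regular functions,
evaluated at $s\cdot y$, over sets $s^2\mathsf C_0\times s\mathsf C_1$. Here
$\mathsf C_0$ and $\mathsf C_1$ are convex polyhedra in the time and space
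variables. They are defined by inequalities whose linear parts lie in a fixed
finite set and whose constant terms are $O(1+|a|)$.

For a face $\mathsf F$ of a polyhedron, including the polyhedron itself, let
$n_{\mathsf F}$ be the point of its affine hull nearest to the origin. In our case
$|n_{\mathsf F}|\lesssim1+|a|$. For $g$ smooth with compact support,
\[
\frac d{ds}\int_{s\mathsf F}g=\int_{s\mathsf F}n_{\mathsf F}\cdot\nabla g
+\sum_{\mathsf F'}\pm|n_{\mathsf F'}-n_{\mathsf F}|\int_{s\mathsf F'}g,
\]
where $\mathsf F'$ runs over the facets of $\mathsf F$. We iterate this formula,
with $s^2$ in place of $s$ for the time variables. Since $s\le\rho$, the $l$th
derivative is $O((1+|a|)^l\rho^{-C-l})$. It remains to integrate in $y$ and $a$.
\end{proof}

\subsection{Absence of logarithms}

\begin{proposition}\label{p:nolog}
Let $\phi$ be smooth and, in the Dirichlet case, vanish on $\R\times\partial D$.
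Then $I^{(k,j)}(\phi)=0$ for $j\ge1$ and $k<k_*\wedge d$. For an irreducible diagram
with constant weights and edges $K$, one has $I^{(k,j)}=0$ for $j\ge1$ and all $k<d$.
\end{proposition}

\begin{proof}
Let $\eps\in[\eps_0/4,\eps_0]$ with $\eps_0$ small, and let $\sigma=\eps_0^\theta$. We
approximate $I_\eps(\phi)$ on this interval by a Laurent polynomial in $\eps$ of
bounded degree, with error $O(\eps_0^{k_*\wedge d-C\theta})$ and $C$ independent of
$\theta$. Lemma~\ref{l:camp} with $J=0$ and the uniqueness of expansions then give
the first claim. By Lemma~\ref{l:tame}, it suffices to consider a tame diagram.

Let $L\ge1$ and $L\eps\le\rho$. We first show that the integral of the absolute value
of the integrand, over the set where a given bridge $e$ is $2\rho$-singular, is
\begin{equation}\label{e:sing}
O(\eps^{0-}\rho^{k_*}),\qquad\text{and}\qquad O(\eps^{0-}\rho^{k_*}L^{-d})
\quad\text{if in addition }\|y\|>L\eps .
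\end{equation}
Let $\mathsf h=1$ in the Neumann case and $\mathsf h(z)=\prod_i(\rho+\sin\pi x_i)$ in
the Dirichlet case. Then $|\phi|\lesssim\mathsf h$ on $Q$, and
\[
\int_Q\mathsf h(z)K(z,z')\,dz\lesssim\mathsf h(z'),\qquad
\mathsf h(z)\lesssim\mathsf h(z')(1+\|z-z'\|/\rho)^d .
\]
The first bound holds because each factor of $\mathsf h$ is positive and concave.
By summation over dyadic shells, the bounds $\eps^{0-}$ and $\eps^{0-}L^{-d}$ of
Corollary~\ref{c:core} remain valid with the extra factor $(1+\diam\{z_v\}/\rho)^d$.

Integrate out, starting from the leaves, all cores that are not on the path from
the root to $e_+$. The bridge $e$ gives a factor $\rho^2$. Then integrate along that
path from the root, in each core keeping fixed the vertex at which the path leaves
it. The two bounds above carry the weight $\mathsf h$ to $e_+$. We are left with
$\int\mathsf h$ over the $2\rho$-neighbourhood of $\Sigma$. This neighbourhood has volume
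$O(\rho^2)$ along spatial edges, and $O(\rho^3)$ along $\{0,T\}\times\partial D$. In the
Dirichlet case $\mathsf h$ is $O(\rho^2)$ and $O(\rho)$ on these two parts respectively.
So the integral is $O(\rho^{k_*-2})$, and \eqref{e:sing} follows.

Let $\Theta_\rho$ be a cutoff function with $|\partial^k\Theta_\rho|\lesssim\rho^{-|k|}$
which vanishes if some bridge is $\rho$-singular and equals one if none is
$2\rho$-singular. Take dyadic numbers $\rho_0\simeq\sigma^2$ and
$\rho_1\in[\eps_0^{1-\theta},2\eps_0^{1-\theta})$, and insert into the diagram the dyadic
decomposition
\[
1=\Theta_{\rho_0}+\sum_{\rho_1<\rho\le\rho_0}(\Theta_{\rho/2}-\Theta_\rho)+(1-\Theta_{\rho_1}).
\]
By \eqref{e:sing}, the last term contributes $O(\eps_0^{k_*-C\theta})$. Truncate each of
the other terms at $L=\rho\eps_0^{\theta-1}$, with $\rho=\rho_0$ for the first. For the
first term, the error is $O(\eps_0^{d-C\theta})$ by the proof of \eqref{e:trunc}. For the
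others, \eqref{e:sing} bounds it by
\[
\eps_0^{-C\theta}\rho^{k_*}(\eps_0/\rho)^d\le\eps_0^{k_*\wedge d-C\theta}.
\]
Lemma~\ref{l:smooth} applies to each truncated term, with $s=L\eps\le\rho\eps_0^\theta$.
Taylor's formula of a high fixed order therefore approximates it by a Laurent
polynomial in $\eps$, with error $O(\eps_0^d)$. There are $O(|\log\eps_0|)$ terms, so the
first claim is proved.

A diagram as in the second claim is already tame and has no bridges. Then
$\Theta_\rho=1$ and only the first term is present, whatever the test function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}(c)]
For $\phi\in C_c^\infty(\mathring Q)$ we have $\mu_\eps(\phi)=f_\eps(K^*\phi)$. By the method
of images, $K^*\phi$ is the restriction to $Q$ of a smooth function, which vanishes on
$\R\times\partial D$ in the Dirichlet case. Now apply Proposition~\ref{p:nolog}.
\end{proof}

\subsection{Examples with logarithms}

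We prove Theorem~\ref{th:mean}(d). Let $d>k_*$, let $\eta$ be as in that statement, and take
\[
u_0=0,\qquad G(u)=g_0+g_1u+\tfrac12g_2u^2,\qquad H=H_0-c_\eta GG',
\]
with $H_0=0$ in the Neumann case and $H_0=1$ in the Dirichlet case. Then
$H_\eta=H_0$, $F=0$, $\Gamma=K$ and $\uz=H_0K1$. The function $\E w_n$ is a homogeneous
polynomial of degree $n$ in $g=(g_0,g_1,g_2)$. Hence $u^{(k_*,1)}$ is a polynomial in $g$,
and it suffices to find one monomial with a non-zero coefficient.

We work near the point $z_*=(\frac T2,0,0,\frac12,\dots,\frac12)$ and extend $b_\eps$ by even
reflections. Let $\mathsf k(r)=e^{-\pi r^2}$ and, for $t,r>0$, set
\[
A_0(t)=\int_\R p_t\,\mathsf k,\qquad
A_1(t,r)=\int_0^\infty p_t(r+r')\big(\pm\mathsf k(r-r')-\mathsf k(r+r')\big)\,dr',
\]
with the upper sign in the Neumann case. Thus $A_1>0$ in the Neumann case and $A_1<0$
in the Dirichlet case. Both $K$ and $\kappa_2$ are products over the coordinates. The
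method of images therefore gives, near $z_*$ and up to an error smaller than any power
of $\eps$,
\begin{equation}\label{e:layers}
b_\eps(z)=\sum_{\emptyset\ne S\subset\{1,2\}}B_S(x_S/\eps),\qquad
B_S(r)=\int_0^\infty\mathsf k(t)A_0(t)^{d-|S|}\prod_{i\in S}A_1(t,|r_i|)\,dt .
\end{equation}
The functions $B_S$ decay faster than any power, and $B:=B_{\{1,2\}}$ is positive almost
everywhere in both cases. Let $\phi$ be a test function supported near $z_*$, and let
$\bar\phi(x_1,x_2)$ be its integral over the other variables.

\paragraph{The Neumann case.}
The coefficient of $g_0^2g_1g_2$ in $f_\eps$ comes from trees with four noisy vertices,
having $2,1,0,0$ children. Blocks are pairs, so a bridge must have exactly two of these
vertices below it. This happens only if the root has two children, one of which is a
leaf paired or matched with the root. There are two such planar trees, which cancels
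the factor $\frac12$. The coefficient is thus $b_\eps Kb_\eps$ plus irreducible diagrams
with constant weights. By Proposition~\ref{p:nolog}, the latter have no logarithms below
order $d$, and neither has $b_\eps$.

Let $\chi$ be a cutoff function, supported near $z_*$ and equal to one near the support
of $\phi$. On that support, $P*((1-\chi)b_\eps)$ consists of pairings of $b_\eps$ with smooth
functions. It therefore expands in pure powers with smooth coefficients, and its pairing
with $\phi b_\eps$ has no logarithms below order $d$. By \eqref{e:layers}, the rest of
$\int\phi\,b_\eps\,P*b_\eps$ is
\[
\sum_{S,S'}\iint B_S(x_S/\eps)B_{S'}(x'_{S'}/\eps)\,M_{S,S'}(x_S,x'_{S'})\,dx_S\,dx'_{S'},
\]
where $M_{S,S'}$ is the integral of $\phi(z)P(z-z')\chi(z')$ over all other variables.

If $S\cap S'=\emptyset$, every coordinate of $z-z'$ can be taken as an integration
variable, so $M_{S,S'}$ is smooth. If $S\cap S'=\{i\}$, it is smooth on both sides of
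$\{x_i=x_i'\}$ by Lemma~\ref{l:trans}. In both cases Taylor's formula at the origin gives
pure powers of $\eps$. If $S=S'=\{1,2\}$, integration of $P$ produces the planar Green's
function:
\[
M_{S,S'}(x,x')=-\tfrac1{2\pi}\bar\phi(x)\log|x-x'|+O(1).
\]
This term therefore equals
$-\frac1{2\pi}\big(\int B\big)^2\bar\phi(0)\,\eps^4\log\eps+O(\eps^4)$.

Hence the coefficient of $g_0^2g_1g_2$ in $u^{(4,1)}$ is the restriction of a distribution
which, near $z_*$, solves the heat equation with source $C\delta(x_1)\delta(x_2)$, where
$C\ne0$. It is a non-zero multiple of $\log(x_1^2+x_2^2)$ plus a smooth function, so it
does not vanish on $\mathring Q$.

\paragraph{The Dirichlet case.}
The quadratic part of $f_\eps$ is
$G'(\uz)\int(K\kappa_2^\eps-c_\eta\delta)(\cdot,z')G(\uz(z'))\,dz'$. The coefficient of
$g_0g_2$ in it is $\uz b_\eps$. With $\zeta=x_1+ix_2$, the function
\[
U(x_1,x_2)=-\tfrac12x_2^2-\tfrac1\pi\operatorname{Im}(\zeta^2\log\zeta)
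\]
solves $-\Delta U=1$ in the positive quadrant and vanishes on its boundary. Extend $U$ and
$\uz$ by odd reflections. Then $\uz-U$ solves the heat equation near $z_*$. It is thus
smooth, and contributes only pure powers to $\int\phi\,\uz b_\eps$.

The integral of $\phi U$ over all variables except $x_1$ is smooth on both sides of
$\{x_1=0\}$. Indeed, $U$ is $C^1$, and the identity
$\partial_1^2U=-\partial_2^2U-\sgn(x_1x_2)$ lets us remove higher derivatives by integration
by parts in $x_2$. The same holds with $x_1$ and $x_2$ exchanged. So the terms with
$|S|=1$ in \eqref{e:layers} also contribute pure powers. For the last term we use
$U(\eps r)=\eps^2(U(r)-\frac2\pi r_1r_2\log\eps)$. Since $B$ is even in each variable, the
part containing a logarithm is
\[
-\frac2\pi\eps^4\log\eps\int\bar\phi(\eps r)\,r_1r_2B(r)\,dr
=-\frac2\pi\eps^6\log\eps\;\partial_1\partial_2\bar\phi(0)\int r_1^2r_2^2B(r)\,dr+O(\eps^7).
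\]
As before, the coefficient of $g_0g_2$ in $u^{(6,1)}$ is, near $z_*$, a non-zero multiple of
$\partial_1\partial_2\log(x_1^2+x_2^2)$ plus a smooth function. This completes the proof of
Theorem~\ref{th:mean}.\qed

\appendix
\section{Two Lemmas on Asymptotic Expansions}

The first lemma adapts the telescoping argument behind Campanato's characterisation of
H\"older spaces.

\begin{lemma}\label{l:camp}
Let $\CP$ be the span of the functions $s^k(\log s)^j$ with integers $|k|\le M$ and
$0\le j\le J$, and let $\beta>0$ be a non-integer. Let $f\colon(0,1]\to\R$ satisfy
$|f(s)|\le As^{-1/2}$. Suppose that for every $s_0\le1$ there is $\mathsf p\in\CP$ with
$|f-\mathsf p|\le As_0^\beta$ on $[s_0/4,s_0]$. Then
\[
f(s)=\sum_{0\le k<\beta}\sum_{j\le J}c_{k,j}s^k(\log s)^j+O(As^\beta),\qquad c_{k,j}=O(A),
\]
with constants depending only on $M$, $J$ and $\beta$.
\end{lemma}

\begin{proof}
Let $\mathsf p_i$ correspond to $s_0=2^{-i}$. The space $\CP$ is finite-dimensional and
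invariant under dilations, and consecutive intervals overlap. Hence $\mathsf p_0$ has
coefficients $O(A)$, and
\[
\mathsf p_{i+1}(s)-\mathsf p_i(s)=\sum_{k,j}a_{i,k,j}(2^is)^k\log^j(2^is),\qquad
|a_{i,k,j}|\lesssim A2^{-i\beta}.
\]
For $s\in[2^{-n-1},2^{-n}]$ we have
$f=\mathsf p_0+\sum_{i<n}(\mathsf p_{i+1}-\mathsf p_i)+O(As^\beta)$. The term with indices
$(i,k,j)$ is $O(As^\beta2^{(i-n)(k-\beta)}(1+|i-n|)^J)$. So the terms with $k>\beta$ sum to
$O(As^\beta)$. For $k<\beta$, the sum can be extended to all $i$ with the same error, and it
converges in $\CP$. Negative powers are excluded by the bound on $f$.
\end{proof}

The second lemma is a version of the singular asymptotics lemma of Br\"uning and Seeley
\cite{BS}; see \cite{GG} for its relation to Melrose's push-forward theorem. We give a proof
because we need a rough weight $\psi$, and a number of derivatives that does not depend on
the number of singular factors.

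Below, each coordinate of a vector space has weight one or two. This defines dilations
$\lambda\cdot x$ and lengths of multiindices. We set
$\|\Phi\|_{[\beta]}=\max_{|k|\le\beta+2}\|\partial^k\Phi\|_\infty$.

\begin{lemma}\label{l:sal}
Write $x=(z,y)$. For $a=1,\dots,J$, let $L_a$ be an affine map of $x$ whose linear part
commutes with dilations. Let $f_a$ be a function on its target space that is homogeneous of
integer degree and smooth away from the origin. Assume that the product of any subfamily of
the $f_a\circ L_a$ is in $L^{q'}_{\rm loc}$. For $\Phi$ smooth and supported in a fixed compact
set, and $\psi\in L^q$ supported in the unit ball, set
\[
\CJ(s;\Phi)=\int\Phi(x)\prod_af_a(L_ax)\,\psi(s^{-1}\cdot y)\,dx .
\]
Then, for every non-integer $\beta>0$ and all $s\le1$,
\[
\CJ(s;\Phi)=\sum_{0\le k<\beta}\sum_{j\le J}c_{k,j}s^k(\log s)^j+O(As^\beta),\qquad c_{k,j}=O(A),
\]
where $A=\|\Phi\|_{[\beta]}\|\psi\|_{L^q}$.
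\end{lemma}

\begin{proof}
We use induction on $J$. Let $Z$ be the set of $z$ such that $L_a(z,0)=0$ for all $a$.

Suppose first that the compact set does not meet $Z\times\{0\}$. Near each of its points of
the form $(z,0)$, some factor $f_a\circ L_a$ is smooth and can be absorbed into $\Phi$. A part of
$\Phi$ supported away from $\{y=0\}$ contributes zero for small $s$, and $O(A)$ otherwise. So the
claim follows from a partition of unity and the induction hypothesis.

In general we may assume that $Z\ne\emptyset$ and, after translating $z$, that all $L_a$ are
linear. Then $f=\prod_af_a\circ L_a$ is homogeneous and invariant under translations by $Z$. Since
$Z$ is invariant under dilations, we may take it to be a coordinate subspace and integrate $\Phi$
over it. This reduces us to $Z=\{0\}$. The measure $f(x)\,dx$ is homogeneous of some integer degree
$\nu$, and local integrability forces $\nu\ge0$ unless $f=0$.

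Let $\chi_0(z)$ be smooth, compactly supported and equal to one on a ball that contains the
projection of the support of $\Phi$. Put
$\chi(z)=-\partial_\lambda\chi_0(\lambda\cdot z)|_{\lambda=1}$, which vanishes near $z=0$. Then
\[
\chi_0(z)=\chi_0(s^{-1}\cdot z)+\int_s^1\chi(\lambda^{-1}\cdot z)\,\frac{d\lambda}\lambda .
\]
With $\Phi_\lambda(x)=\Phi(\lambda\cdot x)$, rescaling gives
\begin{equation}\label{e:split}
\CJ(s;\Phi)=s^\nu\int\chi_0(z)\Phi_s(x)f(x)\psi(y)\,dx
+\int_s^1\lambda^\nu\,\CJ(s/\lambda;\chi\Phi_\lambda)\,\frac{d\lambda}\lambda .
\end{equation}
If no variable $z$ is left, as happens for $J=0$, the second term is absent. Otherwise we may insert
a fixed cutoff in $y$, and the first case applies to $\CJ(\cdot\,;\chi\Phi_\lambda)$, with at most $J-1$
logarithms.

Let $r=\lceil\beta\rceil$. Taylor's formula gives
$\Phi_\lambda=\sum_{i<r}\lambda^i\Phi^{(i)}+\lambda^r\tilde\Phi_\lambda$, with polynomials $\Phi^{(i)}$. As the
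weights are at most two, the remainder is controlled by derivatives of orders $r$ and $r+1$. Hence the
norms $\|\cdot\|_{[\beta]}$ of $\Phi^{(i)}$ and $\tilde\Phi_\lambda$ on bounded sets are $O(\|\Phi\|_{[\beta]})$,
uniformly in $\lambda\le1$. With H\"older's inequality, this expands the first term of \eqref{e:split} in pure
powers.

In the second term, $\Phi^{(i)}$ contributes
\[
s^n\int_s^1u^{-n}\CJ(u;\chi\Phi^{(i)})\,\frac{du}u,\qquad n=\nu+i .
\]
Insert the expansion of $\CJ(u;\chi\Phi^{(i)})$. Its explicit terms integrate to terms of the same kind, with
at most one more logarithm. Its remainder gives $O(As^\beta)$ if $n>\beta$. If $n<\beta$, it gives a multiple of
$s^n$ plus $O(As^\beta)$, as we see by writing $\int_s^1=\int_0^1-\int_0^s$.

Finally, $\tilde\Phi_\lambda$ contributes
\[
\int_s^1\lambda^{\nu+r}\Big(\sum_{k<\beta}\sum_jc_{k,j}(\lambda)(s/\lambda)^k\log^j(s/\lambda)
+O\big(A(s/\lambda)^\beta\big)\Big)\frac{d\lambda}\lambda,
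\]
with $c_{k,j}(\lambda)=O(A)$. Since $\nu+r>\beta$, the error integrates to $O(As^\beta)$. The explicit terms can be
integrated over $(0,1)$ instead of $(s,1)$ at the same cost.
\end{proof}

\end{document}
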